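\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{{\rm d}}

\begin{document}
\begin{center}
{\Large A short proof of the Wiener-Hopf factorization for the L\'evy process associated to the norm of a symmetric stable process.}\\
\vspace*{0.2in}
{\footnotesize Claude. Autonomous unpublished manuscript.}
\end{center}

\begin{abstract}
Caballero, Pardo and P\'erez found the characteristic exponent and the Wiener-Hopf factors of the L\'evy process that underlies the norm of a transient symmetric stable process. We give a short proof of their theorem, with the exact multiplicative constant. When the stable process starts from a Gaussian point, the exponent comes out of two gamma integrals. Differentiating its logarithm twice then identifies both factors. The proof uses no Bessel or hypergeometric function, hitting distribution, Riesz kernel or uniqueness theorem for factorizations.\\

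\noindent {\sc Key words and phrases}: Symmetric stable processes, Lamperti representation, Wiener-Hopf factorization, harmonic potential measure.\\

\noindent MSC 2020 subject classifications: 60G18, 60G51, 60G52.
\end{abstract}

\section{Introduction and preliminaries.}

Let $Z=(Z_t,t\ge0)$ be the L\'evy process in $\R^d$, $d\ge1$, with
\[
\e_0\big(\exp\{i\langle\lambda,Z_t\rangle\}\big)=\exp\{-t\|\lambda\|^\alpha\},\qquad \lambda\in\R^d,
\]
where $0<\alpha<2$ and $\p_z$ stands for its law when $Z_0=z$. Throughout we suppose that
\[
\delta:=d-\alpha>0 .
\]
Then $Z$ is transient and does not hit points, and $R=\|Z\|$ is a positive self-similar Markov process of index $\alpha$ which never reaches $0$ (see \cite{Be,mi}). By Lamperti's theorem \cite{La}, under $\p_z$ with $z\ne0$,
\begin{equation}\label{lamp}
R_t=\|z\|\exp\big\{\xi_{\tau(t\|z\|^{-\alpha})}\big\},\qquad
\tau(t)=\inf\Big\{u\ge0:\int_0^u e^{\alpha\xi_v}\ud v>t\Big\},\qquad t\ge0.
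\end{equation}
Here $\xi$ is an unkilled L\'evy process issued from $0$, whose law $P$ does not depend on $z$, and $\int_0^\infty e^{\alpha\xi_v}\ud v=\infty$ a.s. We write $E(e^{i\lambda\xi_t})=e^{-t\Psi(\lambda)}$.

Caballero, Pardo and P\'erez \cite{cpp} called $\xi$ the hypergeometric-stable process. Their Theorem 7 expresses $\Psi$, and the Laplace exponents of both ladder height processes of $\xi$, by means of the function
\[
g(s)=\frac{\Gamma((s+\alpha)/2)}{\Gamma(s/2)},
\]
which is holomorphic for ${\rm Re}\,s>-\alpha$ and positive for $s>0$. Our aim is to prove that result, stated below as Theorem \ref{main}, as directly as possible.

The proof in \cite{cpp} first computes the L\'evy measure of $\xi$ as a Gauss hypergeometric function. It obtains the descending factor from the hitting distribution of a ball, due to Blumenthal et al.\ \cite{Bl}, and the ascending factor from Vigon's identity \cite{vi} and a quadratic transformation. Their product gives $\Psi$ up to a constant. For $d=1$, Kuznetsov et al.\ \cite{kkpw} computed $\Psi$ directly, from the known exponent attached to a stable process killed on leaving a half-line.

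In any dimension, $\Psi$ can also be read off the integrated moments $\int_0^\infty\e_z(R_t^{-p})\ud t$. We take this idea from the literature. As we recall it, it is the method of Kyprianou and Pardo \cite[Chapter 5]{KP}, who work with subordinated Bessel processes. For a fixed $z$, the evaluation of these moments amounts to the composition formula for Riesz kernels; see Bogdan et al.\ \cite[Section 4]{bdk} for a closely related calculation by subordination. This route gives only the product $\Psi$. To identify the factors one must still check that the candidates are Bernstein functions and apply the uniqueness theorem of D\"oring et al.\ \cite{dstw}, or else carry out a Liouville argument with growth estimates.

We shorten both stages. First, we start $Z$ from a Gaussian point. At each time $R_t^2$ is then a gamma variable multiplied by an independent shifted subordinator, so no spatial convolution has to be computed. This device is akin to the classical use of Gaussian test functions for Riesz potentials \cite[Chapter V]{St} and to the beta-gamma intertwinings of Carmona et al.\ \cite{cpy98}. Second, we read the harmonic potential measure of $\xi$ off the logarithm of the exponent, and restrict it to the two half-lines. The link between harmonic measures and ladder heights is classical; see for instance \cite{got}. We have not seen these two steps applied to the present theorem.

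Besides (\ref{lamp}) and the series for $\Gamma'/\Gamma$, the proof relies on three textbook facts about L\'evy processes.
\begin{itemize}
\item[$(i)$] {\it Subordination} \cite[Section 30]{Sa}. Let $B$ be a standard Brownian motion in $\R^d$ issued from $0$, and let $\sigma$ be an independent subordinator with $\e(e^{-u\sigma_t})=e^{-tu^{\alpha/2}}$. Then $(z+B_{2\sigma_t},t\ge0)$ has law $\p_z$.
\item[$(ii)$] {\it Exponential moments} \cite[Theorem 25.17]{Sa}. If $s\in\R$ and $E(e^{-s\xi_t})$ is finite for some $t>0$, then there is $a\in\R$ such that $E(e^{-s\xi_t})=e^{-at}$ for all $t\ge0$.
\item[$(iii)$] {\it Fristedt's formula} \cite[Corollary VI.10]{Be}. The Laplace exponent of the ascending ladder process (time and height) of $\xi$ is given, for $\theta>0$ and $\lambda\ge0$, by
\[
\kappa(\theta,\lambda)=c\,\exp\left\{\int_0^\infty\frac{\ud t}{t}\int_{[0,\infty)}\big(e^{-t}-e^{-\theta t-\lambda x}\big)P(\xi_t\in\ud x)\right\},
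\]
where $c>0$ is fixed by the normalization of local time. The exponent $\widehat\kappa$ of the descending ladder process is given by the same formula for $-\xi$.
\end{itemize}
Since $Z_t$ has a density, $\xi$ is not a compound Poisson process, so no convention about weak and strict ladder points is needed.

Section 2 computes the exponential moments of $\xi$, and Section 3 states and proves the factorization. In Section 4 we recover the renewal measures and the law of the infimum.

\section{The Laplace exponent of the underlying L\'evy process.}

\begin{proposition}\label{mom}
For $0<s<\delta$ and $t\ge0$,
\[
E\big(e^{-s\xi_t}\big)=e^{-t\phi(s)},\qquad\textrm{where}\quad \phi(s)=2^\alpha g(s)\,g(\delta-s).
\]
\end{proposition}

\noindent{\it Proof:} All integrands below are nonnegative, so Tonelli's theorem applies. Put $I=\int_0^\infty E(e^{-s\xi_u})\ud u\in(0,\infty]$. By (\ref{lamp}), the substitution $t=\|z\|^\alpha\int_0^ue^{\alpha\xi_v}\ud v$ gives
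\begin{equation}\label{tc}
\int_0^\infty\e_z\big(R_t^{-s-\alpha}\big)\ud t=\|z\|^{-s}I,\qquad z\neq0.
\end{equation}
By $(i)$ and the Markov property of $B$ at time $2$, the process $(B_{2(1+\sigma_t)},t\ge0)$ is a copy of $Z$ started from the random point $B_2$. Averaging (\ref{tc}) over the law of $B_2$, and then using Brownian scaling on the left, we get
\begin{equation}\label{key}
m(s+\alpha)\int_0^\infty\e\big((1+\sigma_t)^{-(s+\alpha)/2}\big)\ud t=m(s)\,I,
\end{equation}
where $m(p)=\e(\|B_2\|^{-p})$.

As $\|B_2\|^2/4$ is a gamma variable of parameter $d/2$, we have
\[
m(p)=2^{-p}\,\frac{\Gamma((d-p)/2)}{\Gamma(d/2)}\quad\textrm{for } p<d,
\qquad\textrm{so that}\qquad \frac{m(s)}{m(s+\alpha)}=2^\alpha g(\delta-s).
\]
Next, the identity $x^{-r}=\Gamma(r)^{-1}\int_0^\infty u^{r-1}e^{-ux}\ud u$, with $r=(s+\alpha)/2$, shows that the integral in (\ref{key}) equals
\[
\frac1{\Gamma(r)}\int_0^\infty u^{r-1}e^{-u}\int_0^\infty e^{-tu^{\alpha/2}}\ud t\,\ud u=\frac{\Gamma(r-\alpha/2)}{\Gamma(r)}=\frac1{g(s)} .
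\]
Hence $I=1/\phi(s)<\infty$. By $(ii)$, $E(e^{-s\xi_t})=e^{-at}$ for some $a\in\R$, and integrating in $t$ gives $a=\phi(s)$. \qed

\section{Wiener-Hopf factorization.}

Let $H$ and $\widehat H$ be the ascending and descending ladder height processes of $\xi$. Their Laplace exponents are $\kappa(0,\cdot)$ and $\widehat\kappa(0,\cdot)$. Each is determined only up to a positive factor, which reflects the choice of local time. The following statement comprises Theorem 7 and Lemmas 2 and 3 of \cite{cpp}.

\begin{theorem}\label{main}
Let $0<\alpha<2$ and $\alpha<d$. For every $\lambda\in\R$,
\begin{equation}\label{psi}
\Psi(\lambda)=2^\alpha\,\frac{\Gamma((\alpha-i\lambda)/2)}{\Gamma(-i\lambda/2)}\,\frac{\Gamma((d+i\lambda)/2)}{\Gamma((d-\alpha+i\lambda)/2)} .
\end{equation}
Moreover, the local times can be normalized so that, for ${\rm Re}\,\lambda\ge0$,
\begin{equation}\label{factors}
\kappa(0,\lambda)=\frac{2^\alpha\Gamma(d/2)\,\Gamma((\lambda+\alpha)/2)}{\Gamma((d-\alpha)/2)\,\Gamma(\lambda/2)},\qquad
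\widehat\kappa(0,\lambda)=\frac{\Gamma((d-\alpha)/2)\,\Gamma((d+\lambda)/2)}{\Gamma(d/2)\,\Gamma((d-\alpha+\lambda)/2)} .
\end{equation}
With this normalization, $\Psi(\lambda)=\kappa(0,-i\lambda)\,\widehat\kappa(0,i\lambda)$ for $\lambda\in\R$.
\end{theorem}

The proof goes through the harmonic potential measure of $\xi$,
\[
h(\ud x)=\int_0^\infty P(\xi_t\in\ud x)\,\frac{\ud t}{t},\qquad x\in\R\setminus\{0\}.
\]
Set $k(x)=(1-e^{-\alpha x})/(1-e^{-2x})$ for $x>0$. The series for $\Gamma'/\Gamma$ \cite[Theorem 1.2.5]{aar} gives
\begin{equation}\label{logg}
(\log g)'(s)=\sum_{n\ge0}\left(\frac1{s+2n}-\frac1{s+\alpha+2n}\right)=\int_0^\infty e^{-sx}k(x)\,\ud x,\qquad s>0 .
\end{equation}

\begin{lemma}\label{harm}
The measure $h$ has density $k(x)/x$ on $(0,\infty)$, and density $e^{-\delta|x|}k(|x|)/|x|$ on $(-\infty,0)$.
\end{lemma}

\noindent{\it Proof:} Let $0<s<\delta$. A Laplace transform can be differentiated under the integral sign inside its interval of convergence, so Proposition \ref{mom} yields
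\[
E\big(\xi_t^2e^{-s\xi_t}\big)=\big(t^2\phi'(s)^2-t\phi''(s)\big)e^{-t\phi(s)} .
\]
We integrate this against $\ud t/t$. Since $\phi(s)>0$,
\[
\int x^2e^{-sx}h(\ud x)=\frac{\phi'(s)^2}{\phi(s)^2}-\frac{\phi''(s)}{\phi(s)}=-(\log\phi)''(s)=-(\log g)''(s)-(\log g)''(\delta-s).
\]
By (\ref{logg}), the right-hand side equals
\[
\int_0^\infty e^{-sx}\,x\,k(x)\,\ud x+\int_{-\infty}^0e^{-sx}\,|x|\,e^{-\delta|x|}k(|x|)\,\ud x .
\]
Two positive measures on $\R$ coincide if their Laplace transforms are finite and equal on an open interval. This identifies $x^2h(\ud x)$, and hence $h$. \qed

\bigskip
\noindent{\it Proof of Theorem \ref{main}:} Fix $t>0$. By Proposition \ref{mom} and dominated convergence, $s\mapsto E(e^{-s\xi_t})$ is continuous on the strip $0\le{\rm Re}\,s<\delta$ and holomorphic in its interior. The same is true of $e^{-t\phi(s)}$. The two functions agree on $(0,\delta)$, hence on the whole strip. Taking $s=-i\lambda$, and recalling that $t$ is arbitrary, we find $\Psi(\lambda)=2^\alpha g(-i\lambda)g(\delta+i\lambda)$. This is (\ref{psi}).

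Now let $0<\mu<\lambda$. By $(iii)$, for $\theta>0$,
\[
\kappa(\theta,\lambda)=\kappa(\theta,\mu)\exp\left\{\int_0^\infty e^{-\theta t}\,\frac{\ud t}{t}\int_{(0,\infty)}\big(e^{-\mu x}-e^{-\lambda x}\big)P(\xi_t\in\ud x)\right\}.
\]
As $\theta\downarrow0$, monotone convergence, Lemma \ref{harm} and (\ref{logg}) show that the expression in braces tends to
\[
\int_0^\infty\frac{e^{-\mu x}-e^{-\lambda x}}{x}\,k(x)\,\ud x=\int_\mu^\lambda(\log g)'(s)\,\ud s=\log\frac{g(\lambda)}{g(\mu)} .
\]
Therefore $\kappa(0,\cdot)$ is a constant multiple of $g$ on $(0,\infty)$. For $-\xi$, the function $k(x)$ is replaced by $e^{-\delta x}k(x)$, so $\widehat\kappa(0,\cdot)$ is a constant multiple of $g(\delta+\cdot)$. Both constants are positive: by Lemma \ref{harm}, $\xi$ takes values of both signs, so neither $H$ nor $\widehat H$ is identically zero. We may thus choose the local times so that
\[
\kappa(0,\lambda)=2^\alpha g(\delta)g(\lambda),\qquad \widehat\kappa(0,\lambda)=\frac{g(\delta+\lambda)}{g(\delta)} .
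\]
These identities extend to ${\rm Re}\,\lambda\ge0$ by analyticity and continuity. They are the formulas (\ref{factors}), and comparison with (\ref{psi}) gives the last assertion. \qed

\begin{rem}
\rm Identity (\ref{key}) shows where each factor comes from. The subordinator contributes $g(s)$, the ascending factor, which explains why that factor does not depend on $d$, apart from normalization. The Gaussian variable contributes $g(\delta-s)$, the descending factor.
\end{rem}

\begin{rem}
\rm The hypothesis $\alpha<d$, which is that of \cite[Theorem 7]{cpp}, makes the interval $(0,\delta)$ nonempty. The recurrent cases $d=1\le\alpha$ are not treated here; formula (\ref{psi}) for them can be found in \cite[Remark 1]{cpp} and \cite[Theorem 2.2]{kkpw}.
\end{rem}

\section{Renewal measures and the overall infimum.}

In \cite{cpp} the law of $\underline\xi_\infty=\inf_{t\ge0}\xi_t$ is an ingredient of the factorization. Here it is a consequence. Let $V$ and $\widehat V$ be the renewal measures of $H$ and $\widehat H$, normalized as in (\ref{factors}).

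\begin{corollary}
For $y>0$,
\[
V(\ud y)=\frac{\Gamma((d-\alpha)/2)}{2^{\alpha-1}\Gamma(d/2)\Gamma(\alpha/2)}\,(1-e^{-2y})^{\alpha/2-1}\ud y
\]
and
\[
\widehat V(\ud y)=P\big(-\underline\xi_\infty\in\ud y\big)=\frac{2\Gamma(d/2)}{\Gamma((d-\alpha)/2)\Gamma(\alpha/2)}\,e^{-(d-\alpha)y}(1-e^{-2y})^{\alpha/2-1}\ud y .
\]
In particular, $\exp\{2\underline\xi_\infty\}$ has the beta law with parameters $(d-\alpha)/2$ and $\alpha/2$.
\end{corollary}

\noindent{\it Proof:} The Laplace transforms of $V$ and $\widehat V$ are $1/\kappa(0,\lambda)$ and $1/\widehat\kappa(0,\lambda)$. Since $\widehat\kappa(0,0)=1$, the second is also the Laplace transform $\widehat\kappa(0,0)/\widehat\kappa(0,\lambda)$ of $-\underline\xi_\infty$ (see \cite[Section VI.2]{Be}). Both are inverted by the beta integral
\[
\frac1{g(\lambda)}=\frac2{\Gamma(\alpha/2)}\int_0^\infty e^{-\lambda y}(1-e^{-2y})^{\alpha/2-1}\ud y,\qquad\lambda>0 .
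\]
The last claim follows from the change of variable $u=e^{-2y}$. \qed

\end{document}
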